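# Gaussian fluctuations of eigenvalue counts in Linial–Meshulam complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanazawa and Trinh proved a central limit theorem (CLT) for linear eigenvalue statistics of the Linial–Meshulam complex, for $C^2$ test functions and $np(1-p)\gg(\log n)^4$. They asked whether the smoothness can be relaxed and what the limiting variance is. In every dimension $d\ge2$ we prove the CLT for all test functions of bounded variation, assuming only $np(1-p)\gg\log n$, and we give the variance explicitly. This covers the eigenvalue counting function. We also obtain a local semicircle law on nearly optimal scales, eigenvector delocalization, and a CLT for individual bulk eigenvalues.

## 1. Introduction

Fix $d\ge2$. Call the $d$-subsets of $[n]$ *faces*, written $a,b,c,x,y$, and the $(d+1)$-subsets *cells*, written $\tau$. There are $N=\binom nd$ faces. Write $x\sim y$ if $x\cup y$ is a cell. Each face has $D=d(n-d)$ neighbours.

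Let $\partial_\tau(x)=(-1)^i$ if $x$ is obtained by deleting the $i$th smallest element of $\tau$. Let $B_\tau$ be the $N\times N$ matrix with $(B_\tau)_{xy}=-\partial_\tau(x)\partial_\tau(y)$ if $x\cup y=\tau$, and zero entries otherwise. Let $\omega_\tau$ be independent Bernoulli variables with parameter $p=p(n)$. The centred, scaled adjacency matrix of the Linial–Meshulam complex and its linear statistics are
$$H_n=\frac1{\sqrt{np(1-p)}}\sum_\tau(\omega_\tau-p)B_\tau,\qquad L_n(f)=\frac1N\operatorname{Tr}f(H_n).$$

### Previous results

Knowles and Rosenthal [KR] proved the global semicircle law on $[-2\sqrt d,2\sqrt d]$. Leibzirer and Rosenthal [LR, Corollary 2.3] proved that if $np(1-p)/\log n\to\infty$, then for each fixed $t>0$ and large $n$,
$$\mathbb P\big(\|H_n\|\ge2\sqrt d+t\big)\le\exp\big(-c_d\,np(1-p)t^2\big).\tag{1}$$

The best fluctuation results I know for this model are those of Kanazawa and Trinh [KT]. They prove a CLT for polynomials when $np(1-p)\to\infty$. Their main theorem treats functions of polynomial growth that are $C^2$ near $[-2\sqrt d,2\sqrt d]$, when $np(1-p)/(\log n)^4\to\infty$. It does not identify the variance.

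More is known for graphs ($d=1$). Shcherbina and Tirozzi [ST] proved a CLT for smooth functions in the diluted regime. He [He] treated the bulk counting function for $n^{\epsilon}\le np\le n^{1-\epsilon}$. He, Knowles and Marcozzi [HKM] proved a local law down to $np\ge C\log n$. These results use independent entries and a flat variance profile, both of which fail for $d\ge2$.

### New results

**Theorem 1.** *Let $d\ge2$, $np(1-p)/\log n\to\infty$ and $p\to p_\infty\in[0,1]$. Suppose that $|f(t)|\le C(1+|t|)^C$ and that $f$ has bounded variation on a neighbourhood of $[-2\sqrt d,2\sqrt d]$. Put $\alpha_r=\frac1\pi\int_0^\pi f(2\sqrt d\cos\theta)\cos(r\theta)\,d\theta$ and*
$$\sigma^2(f)=(d+1)!\,(1-2p_\infty)^2\alpha_2^2+2\,d!\,p_\infty(1-p_\infty)\sum_{r\ge3}r\,d^{1-r}\alpha_r^2.\tag{2}$$
*Then $n^{d+1}p(1-p)\operatorname{Var}L_n(f)\to\sigma^2(f)$, and*
$$\sqrt{n^{d+1}p(1-p)}\,\big(L_n(f)-\mathbb EL_n(f)\big)\Rightarrow\mathsf N(0,\sigma^2(f)).$$

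This answers both questions of [KT] for $d\ge2$. For the indicator of $(-\infty,2\sqrt d\cos\theta]$ we have $\alpha_r=-\sin(r\theta)/(\pi r)$; write $\sigma_\theta^2$ for the resulting variance. The factor $d^{1-r}$ makes it finite, so even for fixed $p$ eigenvalue counts have no logarithmic correction. For $d=1$ the series diverges.

In the proofs we use the normalization
$$q^2=Dp(1-p),\qquad\xi_\tau=(\omega_\tau-p)/q,\qquad H=\sum_\tau\xi_\tau B_\tau=\sqrt{n/D}\,H_n.$$
Put $\hat f_r=\frac1\pi\int_0^\pi f(2\cos\theta)\cos(r\theta)\,d\theta$. For $r\ge2$ let
$$\mathcal C_r=\sum H_{x_1x_2}H_{x_2x_3}\cdots H_{x_rx_1},$$
summed over ordered tuples of distinct faces with $|x_1\cap\dots\cap x_r|=d-1$. Theorem 1 follows from an expansion that is uniform in the test function.

**Theorem 2.** *Let $d\ge2$ and $q^2/\log n\to\infty$, and let $V(f)$ be the total variation of $f$ on $\mathbb R$. Then*
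$$\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{V(f)\le1}\frac{q^2}N\operatorname{Var}\Big(\operatorname{Tr}f(H)-\sum_{r=2}^K\hat f_r\,\mathcal C_r\Big)=0.$$

For $z=E+i\eta$ with $\eta>0$, let $G=(H-z)^{-1}$ and $g=N^{-1}\operatorname{Tr}G$. Let $m$ be the root of $m^2+zm+1=0$ with $\operatorname{Im}m>0$. Then $|m|\le1$ and $|zm|\le2$.

**Theorem 3 (local law).** *Let $q^2/\log n\to\infty$, fix $\gamma\in(0,1)$, and put*
$$\psi=n^{-\gamma/11},\qquad\varepsilon=\big((q^{-2}+\psi^2)\log n\big)^{1/10}\to0.$$
*With probability $1-O(n^{-k})$ for every $k$,*
$$\sup_{\eta\ge n^\gamma/N}\ \sup_{E\in\mathbb R}\ \max_{x,y}|G_{xy}-m\delta_{xy}|\le2\varepsilon.$$
*On this event every unit eigenvector $u$ of $H$ satisfies $\|u\|_\infty^2\le2n^\gamma/N$.*

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H$, and let $\mathcal N(E)=\#\{i:\lambda_i\le E\}$.

**Corollary 4.** *Let $d,p$ be as in Theorem 1. Suppose $k/N$ tends to the mass of $[-2,2\cos\theta]$ under the standard semicircle law, with $0<\theta<\pi$. Put $E_k=\inf\{E:\mathbb E\mathcal N(E)\ge k\}$. Then*
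$$q\sqrt N(\lambda_k-E_k)\Rightarrow\mathsf N\Big(0,\frac{\pi^2\sigma_\theta^2}{(d-1)!\sin^2\theta}\Big).$$

For smooth functions the logarithm can be removed altogether.

**Proposition 5.** *If $f\in C^2(\mathbb R)$ and $f''$ is bounded, the conclusions of Theorem 1 hold whenever $np(1-p)\to\infty$ and $p\to p_\infty$.*

### Method and credit

We use a discrete integration by parts, in the spirit of the cumulant method [HKR] and of Stein's method for concentration [Ch]. The idea of a self-consistent equation for $|G_{xy}|^2$ comes from band matrices [EKYY]. The sums $\mathcal C_r$ run over the "bracelets" of [KT]. The link between cycles and Chebyshev polynomials is classical; see for example [DJPP].

Theorem 3 is proved by a bootstrap on four norms of $G$. Vertex symmetry then gives the asymptotics of $\mathbb E|G_{xy}|^2$. These show that certain path sums nearly saturate Bessel's inequality, which yields an $L^2$ expansion of $G_{xy}$. The Efron–Stein inequality turns this into an expansion of $\log\det(H-z)$.

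## 2. Tools

Throughout, $n$ is large, and until the proof of Proposition 5 we assume $q^2/\log n\to\infty$. Constants may depend on $d$ and $\gamma$.

An event is *negligible* if its probability is $O(n^{-k})$ for every $k$, uniformly in $z$ and all indices. A statement holds *with overwhelming probability (w.o.p.) on* $\Omega$ if it fails only on a negligible subset of $\Omega$.

Let $\omega^\tau$ be the configuration $\omega$ with $\omega_\tau$ flipped. A flip changes the probability of a configuration by a factor at most $n$. Hence the configurations within one flip of a negligible event also form a negligible event.

### 2.1 Deterministic facts

Let $S_{xy}=D^{-1}1_{x\sim y}$. Disjoint faces satisfy $(S^d)_{xy}\ge D^{-d}$, and at least $N/2$ faces are disjoint from any two given faces. So for some $c_0>0$,
$$(S^{2d})_{xy}\ge c_0/N\quad\text{for all }x,y.\tag{3}$$
Thus $S^{2d}$ contracts mean-zero vectors by the factor $1-c_0$ in both $\ell^2$ and $\ell^\infty$. In particular $(1-m^2S)^{-1}$ is uniformly bounded on such vectors.

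Let $A=\sum_\tau B_\tau$. Its eigenvalues are $n-d$ and $-d$ [GW, Lemma 8]. On the faces of $\tau$ we have $B_\tau^2=d-(d-1)B_\tau$, so
$$\Sigma:=D^{-1}\sum_\tau B_\tau^2=1-\tfrac{d-1}DA.$$
The matrix $M:=-(z+m\Sigma)^{-1}=m(1+m^2\frac{d-1}DA)^{-1}$ has the bounded eigenvalue $m/(1+\frac{d-1}dm^2)$ on the first eigenspace of $A$, and the eigenvalue $m+O(1/n)$ on the second. Therefore
$$M=\big(m+O(1/n)\big)I+O(1/n)A,\tag{4}$$
with scalar error terms. We also use the Ward identity $\sum_x|G_{xy}|^2=\eta^{-1}\operatorname{Im}G_{yy}$.

### 2.2 Discrete calculus

Put $s_\tau=1-2\omega_\tau$ and $\nabla_\tau\Phi=q(\Phi|_{\omega_\tau=1}-\Phi|_{\omega_\tau=0})$. Then
$$\nabla_\tau(\Phi\Phi')=\Phi'\nabla_\tau\Phi+\Phi\nabla_\tau\Phi'+\tfrac{s_\tau}q\nabla_\tau\Phi\,\nabla_\tau\Phi',\qquad\mathbb E[\xi_\tau\Phi]=D^{-1}\mathbb E\nabla_\tau\Phi.$$
The Efron–Stein inequality reads
$$\operatorname{Var}\Phi\le D^{-1}\sum_\tau\mathbb E|\nabla_\tau\Phi|^2.\tag{5}$$
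Note that there are at most $ND$ cells.

For a family $h=(h_\tau)$ of Hilbert-space-valued functions of $\omega$, define
$$\delta(h)=\sum_\tau\big(\xi_\tau h_\tau-D^{-1}\nabla_\tau h_\tau\big),\qquad\|h_\tau\|_*=\|h_\tau\|+\frac{\|\nabla_\tau h_\tau\|}q,\qquad[h]=\frac1D\sum_\tau\|h_\tau\|_*.$$
The $\tau$th summand of $\delta(h)$ equals $\xi_\tau\big((1-p)h_\tau|_{\omega_\tau=1}+p\,h_\tau|_{\omega_\tau=0}\big)$. Hence
$$\mathbb E\delta(h)=0,\qquad|\mathbb E\langle\Phi,\delta(h)\rangle|\le\frac1D\sum_\tau\mathbb E\big[\|h_\tau\|_*\|\nabla_\tau\Phi\|\big].\tag{6}$$

**Lemma 6.** *Let $X$ and $h_\tau$ be Hilbert-space-valued functions of $\omega$, with $\|h_\tau\|\le n^C$. Let $Y$ be a real function of $\omega$, and let $k,U,L>0$ be deterministic. Suppose that w.o.p. on $\{Y\le k\}$,*
$$\|X-\delta(h)\|\le\tfrac14,\qquad[h]\le U,\qquad\max_\tau\big(\|\nabla_\tau X\|+|\nabla_\tau Y|\big)\le L.$$
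*Suppose also that one of the following holds:*

*(i) $L/q\to0$ and $UL\le n^{-c_1}$ for some fixed $c_1>0$;*

*(ii) $(L/q+UL)\log n\to0$.*

*Then $\|X\|\le1$ w.o.p. on $\{Y\le k-1\}$.*

*Proof.* Let $W=\min(\|X\|,k-Y)$. It suffices to show that $\{W\ge1\}$ is negligible. Take $t\ge1/2$ and $L/q\le\ell\le1/4$. Let $\phi$ be $0$ below $t+\ell$, $1$ above $t+2\ell$, and linear in between. Put $\Phi=\phi(W)X/\|X\|$. Discard the configurations within one flip of the exceptional event.

If $\nabla_\tau\Phi\ne0$, then $W>t+\ell$ at $\omega$ or at $\omega^\tau$. The hypotheses apply at that configuration, so $|\nabla_\tau W|\le L$ and $W>t$ at both. Consequently
$$\|\nabla_\tau\Phi\|\le(L/\ell+4L)1_{W>t}\le(2L/\ell)1_{W>t}.$$
Also $\operatorname{Re}\langle\Phi,\delta(h)\rangle\ge\phi(W)/4$. By (6), for every fixed $j$,
$$\mathbb P(W\ge t+2\ell)\le\frac{8UL}\ell\,\mathbb P(W\ge t)+O(n^{-j}).$$
Iterate this $\lfloor1/(4\ell)\rfloor$ times from $t=1/2$. In case (i), take $\ell$ to be an arbitrarily small constant. In case (ii), take $\ell=\max(L/q,16UL)$. ∎

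### 2.3 Resolvent identities

Assume $\max|G_{xy}|\le2$. A flip adds $s_\tau B_\tau/q$ to $H$, so the resolvent identity gives
$$\nabla_\tau G=-G\widehat B_\tau G,\qquad\widehat B_\tau=\sum_{j\ge0}(-s_\tau/q)^j(B_\tau G)^jB_\tau=B_\tau+O(1/q).\tag{7}$$
The matrix $\widehat B_\tau$ is supported on the faces of $\tau$. Since $B_\tau$ has zero diagonal,
$$|\nabla_\tau G_{aa}|\le C\Big(q^{-1}+\sum_{b\subset\tau,\,b\ne a}|G_{ab}|\Big).\tag{8}$$

Define
$$R_x=m\Big(1+zG_{xx}+G_{xx}\sum_aS_{xa}G_{aa}\Big),\qquad o_\tau=q^{-1}+\max_{a\ne b\subset\tau}|G_{ab}|.$$
Let $h_\tau=m(B_\tau G)_{xx}$, which vanishes unless $\tau\supset x$. Then $m(1+zG_{xx})=\sum_\tau\xi_\tau h_\tau$. For $\tau\supset x$, (7) gives
$$\nabla_\tau h_\tau=-mG_{xx}\sum_{a\subset\tau,\,a\ne x}G_{aa}+O(o_\tau).$$
Hence
$$\begin{gathered}R_x=\delta(h)+O\Big(\frac1D\sum_{\tau\supset x}o_\tau\Big),\qquad\|h_\tau\|_*\le Co_\tau1_{\tau\supset x},\\|\nabla_\tau R_x|\le C\Big(|\nabla_\tau G_{xx}|+\sum_aS_{xa}|\nabla_\tau G_{aa}|\Big).\end{gathered}\tag{9}$$

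Put $\zeta_x=G_{xx}-m$, $\zeta_0=g-m$ and $\Delta_x=G_{xx}-g$. With entrywise products of vectors,
$$\begin{aligned}R&=-\zeta+m^2S\zeta+m\,\zeta\,(S\zeta)\\&=-\zeta_0(1-m^2-m\zeta_0)-(1-m^2S)\Delta+m\big(\zeta_0\Delta+\zeta\,(S\Delta)\big).\end{aligned}\tag{10}$$

Call $\omega$ *good* if $\max|G_{xy}-m\delta_{xy}|\le8\varepsilon$. For good $\omega$, take first the mean-zero part of (10), using (3), and then its mean. This gives
$$\|\Delta\|_{\ell^r}\le C\|R\|_{\ell^r}\quad(r=2,\infty),\qquad|\zeta_0|\,|1-m^2-m\zeta_0|\le C\|R\|_{\ell^\infty}.\tag{11}$$

Next fix a probability vector $w$ on faces and put $\langle u,u'\rangle=\sum_yw_y\overline{u_y}u'_y$. Let $G_a$ denote row $a$ of $G$, and $e_a$ the coordinate vector. Set
$$t_a=\|G_a\|^2,\qquad\hat t=(1+S+S^2)t,\qquad\Gamma_{ab}=\frac1D\sum_\tau\langle(B_\tau G)_a,(B_\tau G)_b\rangle.$$
For $a\ne b$ only $\tau=a\cup b$ can contribute to $\Gamma_{ab}$. On the diagonal,
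$$\Gamma_{aa}=(St)_a+\frac1D\sum_{\tau\supset a}\sum_{b\ne b'}(B_\tau)_{ab}(B_\tau)_{ab'}\langle G_b,G_{b'}\rangle.\tag{12}$$

**Lemma 7.** *Let $f^{ac}_\tau=\langle G_a,(B_\tau G)_c\rangle$ and $h^{ab}=-\sum_cM_{bc}f^{ac}$. For good $\omega$ we have $[h^{ab}]\le C(\hat t_a+\hat t_b)$ and*
$$\langle G_a,G_b\rangle=|m|^2\Gamma_{ab}+\sum_cM_{bc}w_c\overline{G_{ac}}+\delta(h^{ab})+O\big(\varepsilon(\hat t_a+\hat t_b)\big).$$

*Proof.* Write $t_\tau=\sum_{b\subset\tau}t_b$. By (7), for all $a$ and $\tau$,
$$\nabla_\tau G_a=-m(B_\tau G)_a+O(\varepsilon\sqrt{t_\tau}).$$
The function $f^{ac}_\tau$ vanishes unless $\tau\supset c$. In that case $\|f_\tau^{ac}\|_*\le C(t_a+t_\tau)$, and the product rule gives
$$\nabla_\tau f^{ac}_\tau=-\overline m\langle(B_\tau G)_a,(B_\tau G)_c\rangle-m\langle G_a,(B_\tau^2G)_c\rangle+O\big(\varepsilon(t_a+t_\tau)\big).$$
We have $\sum_\tau\xi_\tau f_\tau^{ac}=\langle G_a,e_c+zG_c\rangle$ and $D^{-1}\sum_{\tau\supset c}t_\tau\le t_c+(St)_c$. Therefore
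$$\langle G_a,e_c+((z+m\Sigma)G)_c\rangle=\delta(f^{ac})-\overline m\,\Gamma_{ac}+O\big(\varepsilon(t_a+t_c+(St)_c)\big).$$
Multiply by $-M_{bc}$ and sum over $c$. By (4), $|M_{bc}|\le C(\delta_{bc}+S_{bc})$. Since $\sum_c|\Gamma_{ac}|\le C\hat t_a$, (4) also gives $\sum_cM_{bc}\Gamma_{ac}=m\Gamma_{ab}+O(\hat t_a/n)$. Both claims follow. ∎

## 3. Proof of the local law

Fix $z$ with $\eta\ge n^\gamma/N$, and let $\chi=\varepsilon^4/\sqrt{\log n}$. Then
$$\max(q^{-1},\psi)\le\varepsilon\chi,\qquad\max\big(n^{-1},(N\eta)^{-1}\big)\le\psi^{11}.$$
Put $\beta=|m^{-1}-m|=|z^2-4|^{1/2}$. Let $\tilde\varepsilon=\varepsilon/100$ if $\beta>\varepsilon/10$, and $\tilde\varepsilon=\varepsilon$ otherwise. Define
$$\Lambda=\max_x|G_{xx}-m|,\qquad\Lambda_0=\max_{x\ne y}|G_{xy}|,$$
$$\Lambda_1^2=\max_{x,y}\sum_aS_{xa}|G_{ay}|^2,\qquad\Lambda_2^2=\max_{x,y}\sum_{a,b}S_{xa}S_{yb}|G_{ab}|^2,$$
$$Y=\max\big(1,\ \Lambda/\tilde\varepsilon,\ \Lambda_0/\chi,\ \Lambda_1/\psi^3,\ \Lambda_2/\psi^5\big).$$

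Configurations with $Y\le8$ are good. For them, (7), (8), the symmetry of $G$ and the triangle inequality give
$$|\nabla_\tau\Lambda|\le C\chi,\quad|\nabla_\tau\Lambda_0|\le C,\quad|\nabla_\tau\Lambda_1|\le C\psi^3,\quad|\nabla_\tau\Lambda_2|\le C\Lambda_1^2\le C\psi^6.\tag{13}$$
Thus $|\nabla_\tau Y|\le C/\chi$, and a flip changes $Y$ by $O(\varepsilon)$. We show in three steps that $\{1<Y\le3\}$ is negligible. Each step improves the bound on $\nabla_\tau Y$ available to the next.

**Step 1: $\Lambda_0\le\chi$ and $\Lambda_1\le\psi^3$ w.o.p. on $\{Y\le7\}$.**

Work on $\{Y\le8\}$. Fix $x$ and put $V_c=G_{xx}G_c-G_{cx}G_x$. From $HG=1+zG$,
$$X_0:=G_x-G_{xx}e_x=\sum_{\tau\supset x}\xi_\tau h_\tau,\qquad h_\tau=-\sum_c(B_\tau)_{xc}V_c.$$
The $y$th entry of $V_c$ is the $2\times2$ minor of $G$ with rows $x,c$ and columns $x,y$. By (7), flipping $\tau$ multiplies the block of rows $(G_a)_{a\subset\tau}$ on the left by a matrix $1+O(1/q)$. The Cauchy–Binet formula therefore gives
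$$\|h_\tau\|+\|\nabla_\tau h_\tau\|\le C\sum_{a\ne b\subset\tau}|G_{ax}|\,\|G_b\|.$$
Separating the terms with $b=x$, we obtain
$$[h]+\|X_0-\delta(h)\|\le C\Big(\sum_bS_{xb}\|G_b\|+\Lambda_1\|G_x\|\Big).\tag{14}$$
Also $\|\nabla_\tau X_0\|\le C\max_b\|G_b\|$ for every $\tau$. We use two weights.

- For $w=e_y$ with $y\ne x$, the right side of (14) is $O(\psi^3)$. Take $X=X_0/\chi$.
- For $w=S_{y\,\cdot}$, it is $O(\Lambda_2+\Lambda_1^2)=O(\psi^5)$. Take $X=2X_0/\psi^3$.

Rescale $h$ in the same way. In both cases Lemma 6(i) applies with $U=C\psi^2$ and $L=C/\chi$. The first case gives $|G_{xy}|\le\chi$. The second gives $\|G_x\|\le\psi^3/2+2D^{-1/2}\le\psi^3$. A union bound completes the step.

**Step 2: $\Lambda\le\tilde\varepsilon$ w.o.p. on $\{Y\le5\}$.**

W.o.p. on $\{Y\le6\}$, the conclusion of Step 1 holds at $\omega$ and at every $\omega^\tau$. At these configurations $Y=\max(1,\Lambda/\tilde\varepsilon,\Lambda_2/\psi^5)$. So (13) gives $|\nabla_\tau Y|\le C\chi/\varepsilon$.

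By (8) and (9), Lemma 6(ii) applies to $X=R_x/\varepsilon^3$ with
$$U=L=C\chi/\varepsilon^3=C\varepsilon/\sqrt{\log n}.$$
Hence $\|R\|_{\ell^\infty}\le\varepsilon^3$ w.o.p. on $\{Y\le5\}$. By (11), $\|\Delta\|_{\ell^\infty}\le C\varepsilon^3$.

It remains to bound $\zeta_0$. If $|m|\le1/2$, then (11) gives $|\zeta_0|\le C\varepsilon^3$. Otherwise it gives $|\zeta_0|\,\big|\beta-|\zeta_0|\big|\le C\varepsilon^3$, and there are two cases.

- If $\beta>\varepsilon/10$, then $|\zeta_0|\le5\tilde\varepsilon\le\beta/2$, so $|\zeta_0|\le C\varepsilon^2$.
- If $\beta\le\varepsilon/10$, then $|\zeta_0|\le\varepsilon/10+C\varepsilon^{3/2}$.

In every case $\Lambda\le\tilde\varepsilon$.

**Step 3: $\Lambda_2\le\psi^5$ w.o.p. on $\{Y\le3\}$.**

W.o.p. on $\{Y\le4\}$, we now have $Y=\max(1,\Lambda_2/\psi^5)$ at $\omega$ and at every $\omega^\tau$. Thus $|\nabla_\tau Y|\le C\psi$.

Take $w=S_{y\,\cdot}$ and $u=St$. For $j\ge1$, all entries of $S^jt$ are at most $\Lambda_2^2\le C\psi^{10}$. By (12),
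$$u_x-|m|^2(Su)_x=\sum_aS_{xa}\Big(t_a-|m|^2\Gamma_{aa}+\frac{|m|^2}D\sum_{\tau\supset a}\sum_{b\ne b'}(B_\tau)_{ab}(B_\tau)_{ab'}\langle G_b,G_{b'}\rangle\Big).$$
Apply Lemma 7 to each $t_a=\langle G_a,G_a\rangle$ and each $\langle G_b,G_{b'}\rangle$. The terms $\sum_cM_{bc}w_c\overline{G_{ac}}$, and the terms $\Gamma_{bb'}$ with $b\ne b'$, are $O(1/n)$. So for a fixed linear combination $h$ of the families $h^{ab}$,
$$u_x-|m|^2(Su)_x=\delta(h)+O(\varepsilon\psi^{10}+n^{-1}),\qquad[h]\le C\psi^{10}.$$
As in (13), $|\nabla_\tau\sqrt{u_a}|\le C\psi^6$ for all $a$. Hence $|\nabla_\tau u_a|\le C\psi^{11}$.

Fix $\vartheta>0$. Lemma 6(i) applies to $X=(u_x-|m|^2(Su)_x)/(\vartheta\psi^{10})$, with $U=C_\vartheta$ and $L=C_\vartheta\psi$. It gives $u\le Su+\vartheta\psi^{10}$ entrywise, w.o.p. on $\{Y\le3\}$. Iterating $2d$ times and using (3),
$$\max_xu_x\le\frac1N\sum_xu_x+\frac{2d}{c_0}\vartheta\psi^{10}.$$
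By the Ward identity, $N^{-1}\sum_xu_x=N^{-1}\sum_at_a\le2/(N\eta)\le2\psi^{11}$. Choosing $\vartheta=c_0/(4d)$ and taking a union bound over $y$ completes the step.

**Conclusion.** For each $z$, the event $\{1<Y\le3\}$ is negligible. For $\eta\ge n$ we have $Y=1$ deterministically.

Fix $E$ and decrease $\eta$ along a sufficiently fine grid of polynomial size. The four quantities $\Lambda,\Lambda_0,\Lambda_1,\Lambda_2$ are $2N^2$-Lipschitz in $z$. As $\eta$ decreases, $\beta$ decreases, so $\tilde\varepsilon$ can only increase. Thus $Y$ increases by at most $1$ at each grid step. By a union bound, $Y=1$ along the whole grid w.o.p.

A polynomial grid in $|E|\le n^2$ gives the stated uniform estimate. For $|E|>n^2$ it is trivial, because $\|H\|\le D$. Finally, a unit eigenvector $u$ with eigenvalue $\lambda$ satisfies $|u_x|^2\le\eta\operatorname{Im}G_{xx}(\lambda+i\eta)$, and we take $\eta=n^\gamma/N$. ∎

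## 4. Second moments

From now on take $\gamma=1/5$ and $\eta_0=n^{1/5}/N$. In this section $|E|\le3$ and $\eta_0\le\eta\le1$. Write $\|\cdot\|_2$ for the $L^2(\mathbb P)$ norm and $\operatorname{sd}$ for the standard deviation. Put
$$\rho=\|\operatorname{Im}g\|_2\le3,\qquad\kappa=\frac\rho{N\eta},\qquad\Psi=(q^{-2}+\kappa)^{1/2}\le\varepsilon.$$
Note that $1/n\le Cq^{-2}\le C\Psi^2$. All random variables below are polynomially bounded. By Theorem 3, configurations that are not good contribute only errors that we may absorb.

Permuting $[n]$ permutes the $\omega_\tau$ and conjugates $H$ by a signed permutation matrix. Hence $v_j=\mathbb E|G_{xy}|^2$ depends only on $j=|x\setminus y|$. Let $v=n^{-1}+\max_{j\ge1}v_j$.

**Lemma 8.** *We have $v\le C(n^{-1}+\kappa)$ and*
$$v_1=\frac{|m|^4}{D(1-|m|^2/d)}+O(\kappa+\varepsilon/n).\tag{15}$$
*If $a,b,y$ are distinct and do not all lie in one cell, then*
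$$\big|\mathbb E\,\overline{G_{ay}}G_{by}\big|\le C\varepsilon v.\tag{16}$$

*Proof.* Take $w=e_y$. For $a\ne y$ we have $\mathbb E\hat t_a\le Cv$, since $S_{ay},(S^2)_{ay}\le1/D$. For $a,b\ne y$ we also have $M_{by}\overline{G_{ay}}=O(\varepsilon/n)$. Taking expectations in Lemma 7 gives
$$\mathbb E\,\overline{G_{ay}}G_{by}=|m|^2\,\mathbb E\Gamma_{ab}+O(\varepsilon v)\qquad(a,b\ne y).$$
Under the hypothesis of (16), $\mathbb E|\Gamma_{ab}|\le Cv/n$. This proves (16).

Now let $a=b\ne y$ and use (12). The cross terms from cells not containing $y$ contribute $O(\varepsilon v)$, by (16). At most one cell contains both $a$ and $y$, and its cross terms contribute $O(\varepsilon/n)$. Hence
$$\mathbb E|G_{ay}|^2=|m|^2\sum_bS_{ab}\,\mathbb E|G_{by}|^2+O(\varepsilon v).$$
If $|a\setminus y|=j$, then $j^2$ neighbours of $a$ are at distance $j-1$ from $y$, and $(d-j)(n-d-j)$ are at distance $j+1$. The rest are at distance $j$. Since $v_0=|m|^2+O(\varepsilon)$, for $1\le j<d$ we get
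$$\Big(1-\frac jd|m|^2\Big)v_j=\Big(1-\frac jd\Big)|m|^2v_{j+1}+1_{j=1}\frac{|m|^4}D+O(\varepsilon v).$$
The Ward identity gives $\binom{n-d}dv_d\le\rho/\eta$, so $v_d\le C\kappa$. The coefficient on the left above is at least $1/d$. Downward induction gives $v_j\le C(\kappa+\varepsilon v)$ for $j\ge2$, and then (15) with error $O(\kappa+\varepsilon v)$. Absorbing the term $\varepsilon v$ gives the bound on $v$, and then (15). ∎

For $x\sim y$ define
$$\mathcal P_r(x,y)=\sum H_{x_0x_1}\cdots H_{x_{r-1}x_r},$$
summed over paths $x=x_0,\dots,x_r=y$ of distinct faces containing $x\cap y$. Let $F(z)=\sum_i\log(\lambda_i-z)$, with the principal branch.

**Lemma 9.** *For fixed $K\ge2$, with $C$ independent of $K$,*
$$\frac{q^2}N\operatorname{Var}\Big(F(z)+\sum_{r=2}^K\frac{(-m)^r}r\,\mathcal C_r\Big)\le C(q^2\kappa+d^{-K})+C_K\varepsilon.$$

*Proof.* Distinct paths give distinct square-free monomials in the $\xi_\tau$. So for fixed $x,y$ the $\mathcal P_r$ are orthogonal, and
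$$\mathbb E\mathcal P_r^2=\big(1+O_r(1/n)\big)d^{1-r}/D.$$

Fix a path. Put $\tau_i=x_{i-1}\cup x_i$ and $\varsigma=\prod_i(B_{\tau_i})_{x_{i-1}x_i}\in\{\pm1\}$. Then
$$\mathbb E\Big[G_{xy}\prod_iH_{x_{i-1}x_i}\Big]=\varsigma D^{-r}\,\mathbb E\,\nabla_{\tau_1}\cdots\nabla_{\tau_r}G_{xy}.$$
The mixed difference is the average, over a cube of side $1/q$, of the mixed partial derivative
$$(-1)^r\sum_{\pi\in\mathfrak S_r}\big(GB_{\tau_{\pi(1)}}G\cdots B_{\tau_{\pi(r)}}G\big)_{xy}.$$
For good $\omega$, the resolvent expansion gives $G=mI+O_r(\varepsilon)$ entrywise throughout this cube. Two different cells $\tau_i$ share a face only if they are consecutive, and only $\tau_1$ contains $x$. So after replacing $G$ by $mI$, only the identity permutation contributes. The derivative is therefore $(-1)^rm^{r+1}\varsigma+O_r(\varepsilon)$. Summing over paths,
$$\mathbb E[G_{xy}\mathcal P_r]=\big(-(-m)^{r+1}+O_r(\varepsilon)\big)\mathbb E\mathcal P_r^2.$$

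The series $\sum_{r\ge1}|m|^{2r+2}d^{1-r}/D$ sums exactly to the main term of (15). Orthogonality now gives
$$\mathbb E\Big|G_{xy}+\sum_{r=1}^{K-1}(-m)^{r+1}\mathcal P_r(x,y)\Big|^2\le C\Big(\kappa+\frac{d^{-K}}n\Big)+\frac{C_K\varepsilon}n.\tag{17}$$

Taylor expansion gives, for good $\omega$,
$$\nabla_\tau F=\operatorname{Tr}(B_\tau G)-\frac{s_\tau m^2}{2q}\operatorname{Tr}B_\tau^2+O(\varepsilon/q).$$
Directly from the definition of $\mathcal C_r$,
$$\nabla_\tau\mathcal C_r=r\sum_{x\ne y\subset\tau}(B_\tau)_{xy}\mathcal P_{r-1}(x,y)+1_{r=2}\frac{s_\tau}q\operatorname{Tr}B_\tau^2.$$
The terms containing $s_\tau$ cancel in the combination in the lemma. Its $\nabla_\tau$ is thus a signed sum of $d(d+1)$ remainders of the form (17), plus $O(\varepsilon/q)$. Apply (5). ∎

Lemma 9 is useful when $q^2\kappa$ is small. The next lemma handles smaller $\eta$, uniformly across the spectral edges.

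**Lemma 10.** *We have $\rho\operatorname{sd}(g)\le C\sqrt\varepsilon\,\Psi$.*

*Proof.* We begin with two preliminary bounds. By Lemma 8 and (8), $\|o_\tau\|_2+\|\nabla_\tau G_{aa}\|_2\le C\Psi$. Using (9), and (6) with $\Phi=R_x$, we get
$$\|R_x\|_2^2\le C\Psi^2+C\Psi\|R_x\|_2.$$
So $\|R_x\|_2\le C\Psi$. By (11) and symmetry,
$$\|G_{xx}-g\|_2\le C\Psi.\tag{18}$$

Next expand $\mathbb E|D^{-1}\sum_{a\sim y}A_{ya}G_{ay}|^2$. Estimate (16) applies to all but $dD$ of the $D^2$ pairs of neighbours, and each remaining pair has expectation $O(v)$. Hence
$$\big\|(ND)^{-1}\operatorname{Tr}(AG)\big\|_2\le C\sqrt\varepsilon\,\Psi.\tag{19}$$

Let $Q=1+zg+g^2$ and $h_\tau=N^{-1}\operatorname{Tr}(B_\tau G)$. By (7),
$$1+zg=\delta(h)-\frac1{ND}\sum_\tau\Big(\operatorname{Tr}(B_\tau GB_\tau G)-\frac{s_\tau m^3}q\operatorname{Tr}B_\tau^3+O(\varepsilon/q)\Big).$$
The average of the terms containing $s_\tau$ has standard deviation $O(q^{-1}(ND)^{-1/2})$.

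Write $G=gI+G^\circ$. The entries of $G^\circ$ are $O(\varepsilon)$ w.o.p., and they have $L^2$ norm $O(\Psi)$ by Lemma 8 and (18). Since $\operatorname{Tr}G^\circ=\operatorname{Tr}A=0$,
$$\frac1{ND}\sum_\tau\operatorname{Tr}(B_\tau GB_\tau G)=g^2-2(d-1)g\frac{\operatorname{Tr}(AG)}{ND}+\frac1{ND}\sum_\tau\operatorname{Tr}(B_\tau G^\circ B_\tau G^\circ).$$
Together with (19), this gives
$$Q=\text{constant}+\delta(h)+\mathcal E,\qquad\|\mathcal E\|_2\le C\sqrt\varepsilon\,\Psi.$$

We have $\|h_\tau\|_*\le Co_\tau/N$. By (7) and the Ward identity,
$$|\nabla_\tau Q|\le C|\nabla_\tau g|\le\frac C{N\eta}\sum_{a\subset\tau}\operatorname{Im}G_{aa}.$$
By (18), $\|\nabla_\tau Q\|_2\le C(\rho+\Psi)/(N\eta)\le C\varepsilon\Psi$. Now (6) with $\Phi=Q-\mathbb EQ$ yields
$$\operatorname{Var}Q\le C\varepsilon\Psi^2+C\sqrt\varepsilon\,\Psi\operatorname{sd}(Q),$$
so $\operatorname{Var}Q\le C\varepsilon\Psi^2$.

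Finally, let $(g',Q')$ be an independent copy of $(g,Q)$. Then $Q-Q'=(g-g')(z+g+g')$, and $|z+g+g'|\ge\operatorname{Im}g'$. Also $\mathbb E[|g-g'|^2\mid g']\ge\operatorname{Var}g$. Therefore
$$\rho^2\operatorname{Var}g\le\mathbb E|Q-Q'|^2=2\operatorname{Var}Q.\qquad∎$$

## 5. Proof of Theorem 2

By the Jordan decomposition and the layer-cake formula, a function with $V(f)\le1$ is a constant plus a signed mixture, of total mass at most $1$, of indicators of half-lines $(-\infty,E]$ and $(-\infty,E)$. By Minkowski's inequality it suffices to treat these indicators, uniformly in $E$.

Let $f$ be such an indicator and write $\mathcal N=\operatorname{Tr}f(H)$. If $|E|>3$, then $\hat f_r=0$ for $r\ge2$, and $\mathcal N$ is constant w.o.p. by (1). So assume $|E|\le3$. Define
$$\mathcal N_\eta=-\frac1\pi\operatorname{Im}F(E+i\eta)=\sum_i\varphi\Big(\frac{E-\lambda_i}\eta\Big),\qquad\varphi(t)=\frac12+\frac{\arctan t}\pi.$$
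Fix $\vartheta>0$. Let $\eta_*$ be the smallest $\eta\ge\eta_0$ with $\kappa\le\vartheta/q^2$. Since $\rho\le3$,
$$\eta_*\le\max\big(\eta_0,\,3q^2/(\vartheta N)\big)\to0$$
uniformly in $E$. Since $d\ge2$, we have $q\le C\sqrt n\le C'\sqrt N/q$.

**From $0$ to $\eta_0$.** For either value of the indicator at $t=0$,
$$|1_{t\ge0}-2\varphi(t)+\varphi(t/2)|\le\frac C{1+t^2}.$$
Thus $|\mathcal N-2\mathcal N_{\eta_0}+\mathcal N_{2\eta_0}|\le CN\eta_0\operatorname{Im}g(E+i\eta_0)$. Since $F'=-Ng$, Theorem 3 also gives $|\mathcal N_{\eta_0}-\mathcal N_{2\eta_0}|\le CN\eta_0$ w.o.p. Hence
$$\|\mathcal N-\mathcal N_{\eta_0}\|_2\le Cn^{1/5}=o(\sqrt N/q).\tag{20}$$

**From $\eta_0$ to $\eta_*$.** We may suppose $\eta_*>\eta_0$. Then $\vartheta q^{-2}\le3n^{-1/5}$, so $\varepsilon$ is at most a fixed negative power of $n$. On $[\eta_0,\eta_*)$ we have $\kappa>\vartheta/q^2$, and hence $\Psi\le C_\vartheta\sqrt\kappa$. By Lemma 10,
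$$N\operatorname{sd}(g)\le\frac{C\sqrt\varepsilon\,\Psi}{\eta\kappa}\le\frac{C_\vartheta\sqrt\varepsilon\,q}\eta.$$
Integrating in $\eta$,
$$\operatorname{sd}(\mathcal N_{\eta_0}-\mathcal N_{\eta_*})\le C_\vartheta\sqrt\varepsilon\,q\log n=o(\sqrt N/q).\tag{21}$$

**At $\eta_*$.** With $m=m(E+i\eta_*)$, Lemma 9 gives
$$\frac{q^2}N\operatorname{Var}\Big(\mathcal N_{\eta_*}-\sum_{r=2}^K\frac{\operatorname{Im}[(-m)^r]}{\pi r}\,\mathcal C_r\Big)\le C(\vartheta+d^{-K})+o(1).\tag{22}$$
The function $m$ extends continuously to the real line. It is real for $|E|\ge2$, and $-m(2\cos\theta)=e^{-i\theta}$ for $0\le\theta\le\pi$. So the coefficients in (22) converge to $\hat f_r$, uniformly in $E$.

The direct computation (23) below shows that $\operatorname{Var}\mathcal C_r=O_r(N/q^2)$, so we may replace these coefficients by $\hat f_r$. By (20)–(22), the limit superior in Theorem 2 is at most $C(\vartheta+d^{-K})$. Let $\vartheta\to0$ and $K\to\infty$. ∎

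## 6. The limit theorems

### The cycle sums

Let $Z_2=\sum_\tau\sqrt D\,\xi_\tau$. For $r\ge3$, let $Z_r$ be the sum of $\prod_{\tau\in\mathcal K}\sqrt D\,\xi_\tau$ over all hypergraphs
$$\mathcal K=\{J\cup\{i_j,i_{j+1}\}:j\in\mathbb Z/r\},$$
where $|J|=d-1$ and the $i_j\notin J$ are distinct. There are $(1+o(1))\binom n{d-1}n^r/(2r)$ of these. For $r=2$ we regard $\mathcal K$ as a single cell. In every case $\mathcal K$ is connected and has $d-1+r$ vertices.

For $x\sim y$ we have $(B_{x\cup y})_{xy}=\partial_x(x\cap y)\,\partial_y(x\cap y)$. So the signs multiply to $1$ around each cycle in $\mathcal C_r$. Also $\xi_\tau^2=D^{-1}+(1-2p)\xi_\tau/q$. Hence
$$\mathcal C_2-\mathbb E\mathcal C_2=\frac{d(d+1)(1-2p)}{q\sqrt D}Z_2,\qquad\mathcal C_r=2rD^{-r/2}Z_r\quad(r\ge3).$$
The monomials are orthonormal, so
$$\frac{q^2}N\operatorname{Var}\mathcal C_2=d(d+1)(1-2p)^2,\qquad\frac{q^2}N\operatorname{Var}\mathcal C_r=(2+o(1))\,r\,d^{2-r}p(1-p)\quad(r\ge3).\tag{23}$$

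If $p\to p_\infty$, the variables $qN^{-1/2}(\mathcal C_r-\mathbb E\mathcal C_r)$ converge jointly to independent centred Gaussians. For $p_\infty\in\{0,1\}$, those with $r\ge3$ tend to zero by (23), and the binomial CLT applies to $Z_2$.

For $0<p_\infty<1$, the variables $\sqrt D\,\xi_\tau$ are bounded, and we use the standard moment argument for signed subgraph counts (cf. [J]). A term in $\mathbb E\prod_iZ_{r_i}$ vanishes unless each cell used, and hence each vertex used, is covered at least twice. The terms with some vertex covered at least three times contribute $o(\prod_in^{(d-1+r_i)/2})$.

In each remaining term every vertex lies in exactly two of the hypergraphs. If two of them share a cell, then any cell of either one meeting that cell is also shared by those two. By connectedness they coincide. The hypergraphs therefore form vertex-disjoint identical pairs, which gives Wick's formula in the limit.

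### Proof of Theorem 1

By (1), polynomial growth and the deterministic bound $\|H_n\|\le D$, we may set $f=0$ outside a compact neighbourhood of $[-2\sqrt d,2\sqrt d]$. We may thus assume $V(f)<\infty$.

The functions $f_n(t)=f(\sqrt{D/n}\,t)$ have the same total variation as $f$, and $f_n(H)=f(H_n)$. Since $f$ has only countably many discontinuities, dominated convergence gives $(\widehat{f_n})_r\to\alpha_r$.

Theorem 2, the Gaussian limit above and (23) now give convergence in law and convergence of the variance. Finally,
$$\frac{n^{d+1}p(1-p)}{N^2}\sim(d-1)!\,\frac{q^2}N,$$
which turns (23) into (2). ∎

**Remark.** For $f(t)=t^3$, formula (2) gives $6d\cdot d!\,p_\infty(1-p_\infty)$. The polynomial formula in the arXiv version of [KT] gives $6(d!)^2p_\infty(1-p_\infty)$. The two agree for $d=2$, but the latter is too large by the factor $(d-1)!$ for $d\ge3$. This can be checked from (23) alone, since $\operatorname{Tr}H^3=\mathcal C_3+\sum_\tau\xi_\tau^3\operatorname{Tr}B_\tau^3$ and the last sum has variance $O(N/q^4)$. Our proofs do not use the limit theorems of [KT].

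### Proof of Corollary 4

We have $\partial_E\mathcal N_{\eta_0}=\frac N\pi\operatorname{Im}g(E+i\eta_0)$. By Theorem 3 and (20), whenever $E',E''\to2\cos\theta$,
$$\mathbb E\mathcal N(E')-\mathbb E\mathcal N(E'')=\frac N\pi(\sin\theta+o(1))(E'-E'')+O(n^{1/5}).$$
The semicircle law gives $E_k\to2\cos\theta$. The display then gives $\mathbb E\mathcal N(E_k)=k+O(n^{1/5})$. For $E'=E_k+t/(q\sqrt N)$ it follows that
$$\mathbb E\mathcal N(E')=k+\Big(\frac{t\sin\theta}\pi+o(1)\Big)\frac{\sqrt N}q.$$
By the uniformity in Theorem 2,
$$qN^{-1/2}\big(\mathcal N(E')-\mathbb E\mathcal N(E')\big)\Rightarrow\mathsf N\big(0,\sigma_\theta^2/(d-1)!\big).$$
Since $\{\lambda_k\le E'\}=\{\mathcal N(E')\ge k\}$, the corollary follows. ∎

### Proof of Proposition 5

If $0<p_\infty<1$, Theorem 1 applies. So assume $q\to\infty$ and $q^2=o(n)$.

Fix $z$ with $\eta\ge2$. Then $\|G\|,|m|\le1/2$, so (7)–(10) hold for every $\omega$. The Ward identity and symmetry give $\mathbb E|G_{xy}|^2\le C/n$ for $x\ne y$. As at the start of the proof of Lemma 10, (6), (8) and (9) give $\|R_x\|_2\le C/q$. The first line of (10) gives $\|\zeta\|_{\ell^2}\le4\|R\|_{\ell^2}$. Thus $G_{xy}-m\delta_{xy}\to0$ in probability.

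The same holds for the resolvent of $H+tB_\tau$, uniformly in $|t|\le1/q$. By the Stieltjes continuity theorem and polarization, the spectral measures $\mu^t_{ab}$ of this matrix, for $a,b\subset\tau$, converge weakly in probability to $\delta_{ab}\nu$. Here $\nu$ is the standard semicircle law.

Let $f_n$ be as above and put $\phi_n(u)=f_n(u)-\alpha_2u^2$. The functions $\phi_n''$ are uniformly bounded and converge locally uniformly to $\phi''$, where $\phi(u)=f(\sqrt d\,u)-\alpha_2u^2$ satisfies $\hat\phi_2=0$. The standard formula for the second derivative of a trace is
$$\frac{d^2}{dt^2}\operatorname{Tr}\phi_n(H+tB_\tau)=\sum_{a,b,a',b'}(B_\tau)_{ab}(B_\tau)_{a'b'}\iint\frac{\phi_n'(u)-\phi_n'(u')}{u-u'}\,\mu^t_{ba'}(du)\,\mu^t_{b'a}(du').$$
This quantity is bounded. Uniformly in $|t|\le1/q$, it converges in probability to $d(d+1)$ times
$$\iint\frac{\phi'(u)-\phi'(u')}{u-u'}\,\nu(du)\,\nu(du')=\int u\phi'(u)\,\nu(du)=2\hat\phi_2=0.$$
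By Taylor's formula,
$$\nabla_\tau\operatorname{Tr}\phi_n(H)=\operatorname{Tr}\big(B_\tau\phi_n'(H)\big)+o(1/q)$$
in $L^2$, uniformly in $\tau$ by symmetry. Since $\mathbb E\operatorname{Tr}H^2=N$, (5) gives
$$\operatorname{Var}\big(\operatorname{Tr}f(H_n)-\alpha_2\mathcal C_2\big)\le\frac CD\,\mathbb E\operatorname{Tr}\phi_n'(H)^2+o(N/q^2)=o(N/q^2).$$
The binomial CLT for $\mathcal C_2$ and (23) finish the proof. ∎
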